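\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\eps}{\epsilon}
\newcommand{\del}{\delta}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\Tr}{\mathcal{D}}
\newcommand{\Bin}{\mathrm{Bin}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Tight Bounds for Generalized Trace Reconstruction:\\ A String of Probabilities Takes $\exp(\Theta(n/\log n))$ Traces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the \emph{generalized trace reconstruction} problem of Rivkin, Valiant, and Valiant, the unknown is a string of $n$ coin biases, and a trace is produced by flipping the coins and deleting each outcome with probability $\del$. They proved that $\exp(\Omega(\sqrt n))$ traces are needed in the worst case, while $\exp(O(n))$ trivially suffice. We show that for every fixed $\del\in(0,1)$ the answer is $\exp(\Theta(n/\log n))$. This many traces are necessary to achieve $\ell_1$ error $0.49n$, and sufficient to achieve $\ell_1$ error $\exp(-n^{0.99})$. More generally, we determine the exponent up to a constant factor for every $\ell_\infty$ accuracy and every $\del$ bounded away from $1$. The lower bound continues a family of product measures analytically in a shift parameter. The upper bound uses the independence of the coins to estimate moments with repeated indices, and uses these moments to isolate one position of a filtered copy of the string.
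\end{abstract}

\section{Introduction}

Trace reconstruction~\cite{BKKM} asks how many independent outputs of a deletion channel are needed to identify its binary input. Rivkin, Valiant, and Valiant~\cite{RVV} proposed a version in which the input bits are themselves random and are drawn afresh for each trace.

\begin{definition}[Generalized Trace Reconstruction \cite{RVV}]
Fix a known deletion probability $\del\in(0,1)$. A \emph{trace} of $S=(p_1,\ldots,p_n)\in[0,1]^n$ is formed by drawing independent bits with means $p_1,\ldots,p_n$, discarding each one independently with probability $\del$, and listing the survivors in order. We write $\Tr_\del(S)$ for its distribution. The task is to estimate $S$, with success probability at least $2/3$, from independent traces.
\end{definition}

The main theorem of~\cite{RVV} gives two strings, at constant $\ell_\infty$ distance and $\ell_1$ distance $\Theta(\sqrt n)$, whose trace distributions are $e^{-\Omega(\sqrt n)}$-close once $\del$ is at least of order $1/\sqrt n$. In the other direction, one can wait for traces with no deletions, each of which costs $(1-\del)^{-n}$ samples. We close the gap between these bounds, and neither turns out to be the truth for constant $\del$. Our first result strengthens both the exponent and the distance in the lower bound.

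\begin{theorem}\label{thm:lower}
There is an absolute constant $c>0$ such that for all $n\ge2$ and $\del,\eta\in(0,1)$, there are $S,S'\in[0,1]^n$ with $\|S-S'\|_1\ge(1-\eta)n$ and
\[\TV\big(\Tr_\del(S),\Tr_\del(S')\big)\le 50\exp\Big(-c\,\eta\min\Big\{\del n,\ \frac{n}{\log n}\Big\}\Big).\]
\end{theorem}

Guessing $1/2$ in every coordinate gives $\ell_1$ error at most $n/2$ without any traces. For constant $\del$, Theorem~\ref{thm:lower} says that beating this by any constant factor takes $\exp(\Omega(n/\log n))$ traces. Our second result shows that, with a larger constant in the exponent, the string can be learned almost perfectly.

\begin{theorem}\label{thm:upper}
For all constants $\del,\gamma\in(0,1)$, there is an algorithm that recovers every $S\in[0,1]^n$ to $\ell_1$ error $\exp(-n^{1-\gamma})$ from $\exp(O(n/\log n))$ traces.
\end{theorem}

The same proofs give the joint dependence on length, deletion probability and accuracy. Let
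\begin{align*}
\tau(n,\del,\eps)&=\min\big\{\TV(\Tr_\del(S),\Tr_\del(S')):\ S,S'\in[0,1]^n,\ \|S-S'\|_\infty\ge\eps\big\},\\
L=L(n,\del,\eps)&=\log\frac1\eps+\min\Big\{\del n,\ \frac{n}{\log\big(2+n/\log(1/\eps)\big)}\Big\}.
\end{align*}
Logarithms are natural unless a base is shown.

\begin{theorem}\label{thm:full}
There is an absolute constant $c>0$, and for each $\del_0<1$ a constant $C$, such that for all $n\ge2$, $0<\del\le\del_0$ and $0<\eps\le1/2$,
\[e^{-CL}\le\tau(n,\del,\eps)\le e^{-cL}.\]
The worst-case number of traces needed to achieve $\ell_\infty$ error less than $\eps/2$ is at least $e^{cL}/3$ and at most $n^2e^{CL}$.
\end{theorem}

\subsection{Discussion}

At constant accuracy, Theorem~\ref{thm:full} shows a change of behavior at $\del\approx1/\log n$. Below this point, waiting for traces with no deletions is optimal up to a constant in the exponent and a polynomial factor. Above it, further deletions change the exponent only by a constant factor, as long as $\del$ stays away from $1$.

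Binary strings are now known to be recoverable from quasipolynomially many traces~\cite{BVW}, so allowing real entries makes the problem almost exponentially harder. Two binary strings have a first position where they differ by $1$, whereas two real strings can drift apart gradually. Our results quantify how gradual the drift must be: keeping the traces $e^{-N}$-close while the strings move a constant distance apart takes length of order $N\log N$.

Our upper bound concerns the number of traces only, as the estimator is an exhaustive search. Also, $C$ depends on $\del_0$, and we do not determine the exponent when $\del\to1$ with $n$. The lower bounds hold for all $\del$.

\subsection{Related Works}

The closest work is~\cite{RVV}, and we know of no earlier improvement to its worst-case bound. That paper also gives a polynomial-time algorithm for random $S$ and small $\del$, a setting we do not study. We take two ideas from its lower bound: placing one profile on the even and on the odd positions, and reducing deletions to a random shift so that an alternating sum appears. A related binomial construction was used for population recovery by Ban, Chen, Freilich, Servedio, and Sinha~\cite{BCFSS}. Our profile and our estimate of the alternating sum are different.

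For binary strings, the upper bound $\exp(O(n^{1/3}))$ of De, O'Donnell, and Servedio~\cite{DOS} and Nazarov and Peres~\cite{NP} was improved to $\exp(\tilde O(n^{1/5}))$ by Chase~\cite{Chase}, and to a quasipolynomial by Burudgunte, Valiant, and Wang~\cite{BVW}. Recent preprints of OpenAI give an explicit quasipolynomial bound~\cite{OAIupper} and an $n^{\Omega(\log\log n)}$ lower bound~\cite{OAIlower}. Like us, \cite{BVW} use products of statistics summed over shifts, and express products of expectations through other accessible quantities. Their argument relies on the abrupt first discrepancy, which is absent here.

Our upper bound uses several known tools. The generating function identity in Lemma~\ref{lem:ordered} comes from~\cite{DOS,NP} in one variable, and multivariate forms appear in~\cite{Narayanan,CDLSS,Chase}. Chen, De, Lee, Servedio, and Sinha~\cite{CDLSS} used complex analysis to recover contiguous patterns at any deletion rate, and Lemma~\ref{lem:ordered} is a variant of that idea. Lower bounds for polynomials on short arcs, as in Lemma~\ref{lem:frequency}, follow the tradition of Borwein and Erd\'elyi~\cite{BE}. Lemma~\ref{lem:fejer} is a standard interpolation argument in the style of Ingham~\cite{Ingham}.

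\section{Techniques}

\subsection{Lower Bound}

We put a profile $g$ on the even positions of $S_e$ and on the odd positions of $S_o$, and pad both strings with $O(N/\del)$ zeros. Deletions in the padding hide a $\Bin(N,\frac12)$ shift. After this shift, the difference of the two distributions is $2^{-N}$ times an $N$th finite difference, in $z$, of product measures with biases $g(j-z)$. By Cauchy's estimate, it is exponentially small provided these measures have total variation at most $e^{N/2}$ for \emph{complex} $z$ with $|\Im z|\le N$.

We therefore want $g$ to be bounded and analytic in a strip of width about $N$, and to fall from $1$ to $e^{-N}$ as soon as possible. The function $\exp(-e^{x/W})$ with $W=20N$ does so within distance $W\log N$. The total length is $O(N/\del+N\log N)$, and a long plateau where $g\approx1$ can be inserted at no cost.

\subsection{Algorithm and Analysis}

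It suffices to show that any two distant strings $p,p'$ have noticeably different traces. Traces give access to the moments $\sum_x e^{\ii\alpha x}p_{x+d_1}\cdots p_{x+d_k}$ for small $\alpha$, at a cost exponential in the width of the offsets $d_1,\ldots,d_k$. A single trace sees each coin only once, so the offsets would seem to have to be distinct. We remove this restriction by dividing one generating function by another (Lemma~\ref{lem:moments}).

Next, the Fourier transform of $p-p'$ is a polynomial of degree $n$, so it cannot decay too quickly away from its maximum. The Poisson integral shares a total budget of $O(n)$ among about $\log n$ dyadic scales. Hence at some scale $\xi$ there is a frequency $\omega$, at distance at least $\xi$ from all low-denominator rational multiples of $\pi$, where the transform is at least $e^{-M}$ with $M\approx\xi n/\log n$ (Lemma~\ref{lem:frequency}). This is where the logarithm is gained.

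Finally, we filter both strings near $\omega$, using a filter of length $O(M/\xi)$. Around a suitably chosen extremal position, the filtered strings rotate at a rate close to $\omega$, so nearby positions have phases at least $\xi/2$ apart. A polynomial of degree $O(1/\xi)$ in the filtered values can then single out that position (Lemma~\ref{lem:isolate}). This produces a moment of width $O(M/\xi)$ on which the strings differ by $e^{-O(M/\xi)}$, and $M/\xi\approx n/\log n$.

\section{Hardness for Worst-Case Strings}\label{sec:lower}

\begin{definition}\label{def:construction}
Let $N\ge1$ be an integer, let $W=20N$, and let $a$ be any real number. Put
\[u(z)=e^{(z-a)/W}+e^{(-z-a)/W},\qquad g(z)=e^{-u(z)}.\]
Let $m\ge\max\{0,a+W\log N\}$ be an integer and let $B=\lceil8N/\del\rceil$. The string $S_e$ has a middle block indexed by $j=-m,\ldots,m$, with entry $g(j)$ for even $j$ and $0$ for odd $j$, and has $B$ zeros on each side of this block. The string $S_o$ is defined in the same way with the parities exchanged.
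\end{definition}

\begin{theorem}\label{thm:lower-detail}
The strings of Definition~\ref{def:construction} satisfy $\TV(\Tr_\del(S_e),\Tr_\del(S_o))\le42e^{-N/6}$.
\end{theorem}

Appending zeros to both strings cannot increase this distance, so the theorem applies at every length $n\ge2m+1+2B$. The first step of the proof extracts an exact binomial shift from the padding.

\begin{lemma}\label{lem:shift}
Let $x,x'$ be random binary words of the same fixed length, and let $s\sim\Bin(N,\frac12)$ be independent of them. The total variation distance between traces of $0^Bx0^B$ and $0^Bx'0^B$ is at most $e^{-N}$ plus the total variation distance between the words $0^sx0^{N-s}$ and $0^sx'0^{N-s}$.
\end{lemma}
\begin{proof}
Match the left zeros with the right zeros to form $B$ pairs. In each pair, choose a leader by a fair coin, and call the pair \emph{active} if the channel deletes its leader. The set of active pairs is independent of the coins, and its size has distribution $\Bin(B,\del)$, with mean at least $8N$. By the Chernoff bound, there are at least $N$ active pairs except with probability $e^{-N}$.

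Condition on such an active set, and on the fate of all padding zeros outside the first $N$ active pairs. Each of these $N$ pairs has one remaining zero, on a uniformly random side, whose fate has not been examined. Thus the output is a trace of $0^sx0^{N-s}$ with fixed numbers of zeros attached at its two ends. The same holds for $x'$ with the same numbers, and applying a common channel does not increase distance.
\end{proof}

For a real bias $b\in[0,1]$ we have $|b|+|1-b|=1$. The next lemma bounds the total failure of this identity when the profile is shifted in the imaginary direction.

\begin{lemma}\label{lem:strip}
If $|\Im z|\le N$, then $\prod_{j\in2\Z}\big(|g(j-z)|+|1-g(j-z)|\big)\le e^{N/2}$.
\end{lemma}
\begin{proof}
Let $x,y$ be real with $|y|\le N$, and write $u(x+\ii y)=v+\ii\phi$. Then $v=u(x)\cos(y/W)>0$ and $|\phi|\le v\tan(1/20)\le v/19$. At this point $|g|=e^{-v}$ and
\[|1-g|^2=(1-e^{-v})^2+2e^{-v}(1-\cos\phi)\le(1-e^{-v})^2+e^{-v}\phi^2.\]
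Using $\sqrt{b^2+t}\le b+t/(2b)$ and $e^v-1\ge v+v^3/6$, we obtain
\[|g|+|1-g|-1\le\frac{\phi^2}{2(e^v-1)}\le\frac1{722}\min\Big\{v,\frac6v\Big\}.\]
Since $\frac67e^{(|x|-a)/W}\le v\le2e^{(|x|-a)/W}$, the minimum is at most
\[7e^{-||x|-a|/W}\le7\big(e^{-|x-a|/W}+e^{-|x+a|/W}\big).\]
As $x$ ranges over a coset of $2\Z$, each of the last two exponentials sums to at most $W+1\le21N$. The logarithm of the product is therefore at most $294N/722<N/2$.
\end{proof}

For $\sigma\in\{0,1\}$ and a finite set $X\subset\sigma+2\Z$, define
\[R_\sigma(z,X)=\prod_{j\in X}g(j-z)\prod_{j\in(\sigma+2\Z)\setminus X}(1-g(j-z)),\]
and let $R_\sigma(z,X)=0$ for all other finite $X\subset\Z$. The product converges locally uniformly for $|\Im z|<\pi W/2$, so it is holomorphic there. For real $z$, it is the distribution of the random finite set that contains each $j\in\sigma+2\Z$ independently with probability $g(j-z)$.

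\begin{lemma}\label{lem:alternating}
For $\sigma\in\{0,1\}$, we have $\sum_X\big|\sum_{s=0}^N(-1)^s\binom NsR_\sigma(s,X)\big|\le e^{N/2}$.
\end{lemma}
\begin{proof}
Fix $X$ and let $f=R_\sigma(\cdot,X)$. The inner sum is an $N$th finite difference, equal to $(-1)^N\int_{[0,1]^N}f^{(N)}(t_1+\cdots+t_N)\,dt$. By Cauchy's formula on circles of radius $N$, its magnitude is at most
\[\frac{N!}{N^N}\int_{[0,1]^N}\int_0^{2\pi}\big|R_\sigma(t_1+\cdots+t_N+Ne^{\ii\phi},X)\big|\,\frac{d\phi}{2\pi}\,dt.\]
Sum over $X$ inside the integrals. Expanding the product in Lemma~\ref{lem:strip}, applied at $z-\sigma$, gives $\sum_X|R_\sigma(z,X)|\le e^{N/2}$ whenever $|\Im z|\le N$. Since $N!\le N^N$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower-detail}]
Let $X_\sigma$ have distribution $R_\sigma(0,\cdot)$. The ones in a realization of the middle block of $S_e$ or $S_o$ are distributed as $X_0\cap[-m,m]$ or $X_1\cap[-m,m]$, respectively. For $|j|=m+k$ with $k\ge1$, we have $u(j)\ge Ne^{k/W}\ge N+k/20$. Dropping both intersections therefore changes distances by at most $\sum_{|j|>m}g(j)\le40e^{-N}$.

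By Lemma~\ref{lem:shift}, it remains to compare $X_0+s$ with $X_1+s$ for $s\sim\Bin(N,\frac12)$. For fixed $s$, their distributions differ by $(-1)^s(R_0(s,\cdot)-R_1(s,\cdot))$. By Lemma~\ref{lem:alternating}, the distance after averaging over $s$ is at most $2^{-N}e^{N/2}\le e^{-N/6}$. The three errors add up to at most $42e^{-N/6}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $N=\lfloor c_1\eta\min\{\del n,n/\log n\}\rfloor$ for a small absolute constant $c_1$, and let $c=c_1/6$. If $N=0$, the claimed bound exceeds $1$, and the strings $0^n$ and $1^n$ work. Otherwise take $m=\lfloor(n-1)/2\rfloor-B$ and $a=m-W\log N$. Each of $1$, $B$, $W$ and $W\log N$ is $O(c_1\eta n)$. So for small $c_1$ we have $0<a\le m$ and
\[\|S_e-S_o\|_1=\sum_{|j|\le m}g(j)\ge\sum_{|j|\le a}(1-u(j))\ge2a-1-2(W+1)\ge(1-\eta)n.\]
Now apply Theorem~\ref{thm:lower-detail}, noting that $42e^{1/6}<50$.
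\end{proof}

\section{Reconstruction of Worst-Case Strings}\label{sec:upper}

The algorithm is the standard minimum distance estimate, applied to a grid of candidate strings.

\begin{fact}[\cite{Yatracos}; see \cite{DL}]\label{fact:select}
Let $\mathcal N$ be a finite family of distributions and let $\eta\in(0,1)$. Given $O(\eta^{-2}\log(2|\mathcal N|))$ samples from a distribution $P$, the minimum distance estimate returns, with probability at least $2/3$, some $\hat P\in\mathcal N$ with $\TV(\hat P,P)\le3\min_{Q\in\mathcal N}\TV(Q,P)+\eta$.
\end{fact}

\medskip\noindent\textbf{Algorithm 1: Select a String from a Grid.}\\
Input: Traces of $S$, and a positive number $\tau_0\le\tau(n,\del,\eps/2)$.\\
Output: An estimate $\hat S$ of $S$.
\begin{itemize}
\item List all strings in $[0,1]^n$ whose entries are multiples of $\tau_0/(10n)$.
\item Apply Fact~\ref{fact:select} to their trace distributions with $\eta=\tau_0/2$, and return the selected string.
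\end{itemize}

Trace distance is at most $\ell_1$ distance, so some candidate has trace distance at most $\tau_0/10$ from $S$. With probability $2/3$, the output then has trace distance less than $\tau_0$ from $S$, which forces $\|\hat S-S\|_\infty<\eps/2$. The algorithm uses $O(n\tau_0^{-2}\log(n/\tau_0))$ traces. All of the work thus lies in bounding $\tau$ from below.

\begin{theorem}\label{thm:upper-detail}
There is an absolute constant $J_0$ such that for every $\del\in(0,1)$, every $\eps\in(0,1/2]$, and every integer $J$ with $J_0\le J\le n^{1/9}$,
\[\log\frac1{\tau(n,\del,\eps)}=O_\del\Big(J^8\log\frac n\eps+\frac n{\log J}\Big).\]
\end{theorem}

Fix $p,p'\in[0,1]^n$ and extend both by zero to $\Z$. Write $\rho=1-\del$ and $\tau=\TV(\Tr_\del(p),\Tr_\del(p'))$. For a tuple of integers $\mathbf d=(d_1,\ldots,d_k)$, with repetitions allowed, define the \emph{moment}
\[\mu_p(\mathbf d,\alpha)=\sum_{x\in\Z}e^{\ii\alpha x}\,p_{x+d_1}\cdots p_{x+d_k}.\]
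Its \emph{degree} is $k\ge1$, its \emph{width} is $\max_l d_l-\min_l d_l$, and its \emph{frequency} is $\alpha$. We first show that close trace distributions have close moments, and then that distant strings differ in some moment.

\subsection{From Traces to Moments}

We begin with sums over distinct indices. We use the following form of the two-constants theorem, which follows from Hadamard's three-circles theorem after a M\"obius map.

\begin{fact}\label{fact:two}
Let $D'$ be a closed disc of positive radius in the interior of a closed disc $D$ centered at $0$. There is $c=c(D,D')>0$ such that, for all $A>0$ and $\eta\in[0,1]$, every polynomial bounded in magnitude by $A$ on $D$ and by $A\eta$ on $D'$ has magnitude at most $A\eta^c$ at $0$.
\end{fact}

\begin{lemma}\label{lem:ordered}
There is $c_\del>0$ with the following property. Let $\alpha_1,\ldots,\alpha_k$ be real with $\sum_l|\alpha_l|\le\theta$. Let $I\subseteq\{2,\ldots,k\}$, and let $(g_l)_{l\in I}$ be positive integers with sum at most $w$. Define the \emph{ordered sum}
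\[U_p=\sum_{\substack{j_1<\cdots<j_k\\ j_l-j_{l-1}=g_l\text{ for }l\in I}}\ \prod_{l=1}^kp_{j_l}e^{\ii\alpha_lj_l}.\]
Then $|U_p-U_{p'}|\le\exp\big(O_\del(k\log n+w+n\theta^2)\big)\,\tau^{c_\del}$.
\end{lemma}
\begin{proof}
For a string $x$, let $P_x(z)=\sum_{1\le j_1<\cdots<j_k}\prod_lx_{j_l}z_l^{j_l-j_{l-1}-1}$, where $j_0=0$. If $x$ is a trace of $p$, then summing over the original positions of the $k$ selected bits gives
\[\mathbb E\,P_x(u_1,\ldots,u_k)=\rho^kP_p(\del+\rho u_1,\ldots,\del+\rho u_k).\]
Indeed, each selected bit must survive, and each position in the $l$th gap independently contributes $1$ if deleted and $u_l$ otherwise. So, with $P=P_p-P_{p'}$ and $u_l=(z_l-\del)/\rho$,
\begin{equation}\label{eq:direct}
|P(z)|\le2(n/\rho)^k\max\{1,|u_1|,\ldots,|u_k|\}^n\,\tau.
\end{equation}

For $l\notin I$, fix $z_l=e^{\ii\nu_l}$ with $\nu_l=\alpha_l+\cdots+\alpha_k$. Then $|u_l|^2=1+2\del(1-\cos\nu_l)/\rho^2\le e^{\theta^2/\rho^2}$. Up to a factor of modulus one, $U_p-U_{p'}$ is the coefficient of $\prod_{l\in I}z_l^{g_l-1}$ in $P$.

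We continue all the remaining variables toward $0$ together, so that the exponent of $\tau$ is reduced only once. Choose any $(v_l)_{l\in I}$ with $|v_l|=\rho/2$, and let $\varphi(\zeta)$ be the value of $P$ when $z_l=\zeta+v_l$ for $l\in I$. Put $A=2(n/\rho)^ke^{n\theta^2/\rho^2}$. For $|\zeta|\le1-\rho/2$, all $|z_l|\le1$, so $|\varphi(\zeta)|\le n^k\le A$. For $|\zeta-\del|\le\rho/4$, we have $|u_l|\le1$ for $l\in I$, so \eqref{eq:direct} gives $|\varphi(\zeta)|\le A\tau$. By Fact~\ref{fact:two}, $|\varphi(0)|\le A\tau^{c_\del}$. This holds for every choice of the $v_l$, so Cauchy's estimate bounds the desired coefficient by $(2/\rho)^wA\tau^{c_\del}$.
\end{proof}

We next allow repeated indices. This step is nonlinear in the trace distribution, and it relies on the source being a single product measure.

\begin{lemma}\label{lem:moments}
Every moment of degree $k\le n$ and width $w$ satisfies
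\[|\mu_p(\mathbf d,\alpha)-\mu_{p'}(\mathbf d,\alpha)|\le\exp\big(O_\del(k^2\log n+w+n\alpha^2)\big)\,\tau^{c_\del}.\]
\end{lemma}
\begin{proof}
Translating $\mathbf d$ only changes a common phase, so assume that its smallest entry is $0$. Assume also that $w<n$, since otherwise both moments vanish. Let $A$ be the set of entries of $\mathbf d$. After removing one copy of each, call the remaining entries $e_1,\ldots,e_m\in A$. If $m=0$, then Lemma~\ref{lem:ordered} applies directly, so let $m\ge1$.

We work in the commutative algebra $\mathbb C[X_1,\ldots,X_m]/(X_1^2,\ldots,X_m^2)$. The sum of the magnitudes of the coefficients is a submultiplicative norm on it. For $\beta_1,\ldots,\beta_m\in[0,n^{-2}]$, put $\alpha_0=\alpha-\sum_l\beta_l$ and $\lambda_j=\sum_lX_le^{\ii\beta_lj}$, and define
\[E_p=\prod_{j=1}^n(1-\lambda_jp_j),\qquad G_p=\sum_xe^{\ii\alpha_0x}\prod_{d\in A}p_{x+d}\prod_{j\notin x+A}(1-\lambda_jp_j).\]

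For $V\subseteq[m]$, the coefficient of $\prod_{l\in V}X_l$ in $G_p$ is, up to sign, a sum over $x$ and over distinct positions $j_l\notin x+A$, $l\in V$, where position $j_l$ contributes $p_{j_l}e^{\ii\beta_lj_l}$. Split this sum as follows. For each $l$, specify that $j_l<x$, or that $j_l>x+w$, or else the exact value of $j_l-x$; also specify the relative order of the $j_l$. This gives at most $(n+2)^mm!$ ordered sums. Each has at most $k$ indices, prescribed gaps of total length $w$, and frequencies of total magnitude at most $|\alpha|+2/n$. Similarly, each nonconstant coefficient of $E_p$ splits into at most $m!$ ordered sums. By Lemma~\ref{lem:ordered},
\begin{equation}\label{eq:EG}
\|E_p-E_{p'}\|+\|G_p-G_{p'}\|\le\exp\big(O_\del(k\log n+w+n\alpha^2)\big)\,\tau^{c_\del}.
\end{equation}

Since $\lambda_j$ is nilpotent, $E_p$ has inverse $\prod_j\sum_{b\ge0}(\lambda_jp_j)^b$. Each of the $2^m$ coefficients of this inverse has magnitude at most $n^mm!$. Thus $\|E_p^{-1}\|\le n^{O(k)}$, and likewise $\|G_p\|\le2^mn^{m+1}$. The same bounds hold for $p'$. It follows from the identity
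\[\frac{G_p}{E_p}-\frac{G_{p'}}{E_{p'}}=\frac{G_p-G_{p'}}{E_p}+\frac{G_{p'}(E_{p'}-E_p)}{E_pE_{p'}}\]
that a bound of the form \eqref{eq:EG} also holds for the difference of the quotients. But
\[\frac{G_p}{E_p}=\sum_xe^{\ii\alpha_0x}\prod_{d\in A}\frac{p_{x+d}}{1-\lambda_{x+d}p_{x+d}},\]
and its coefficient of $X_1\cdots X_m$ is
\begin{equation}\label{eq:top}
\sum_{f:[m]\to A}\Big(\prod_{d\in A}|f^{-1}(d)|!\Big)\,e^{\ii\sum_l\beta_lf(l)}\,\mu_p(\mathbf d_f,\alpha),
\end{equation}
where $\mathbf d_f$ lists the elements of $A$ followed by $f(1),\ldots,f(m)$.

It remains to extract the term with $f(l)=e_l$ for all $l$. Let $\beta=n^{-3}$. The points $e^{\ii\beta d}$, $d\in A$, are at least $\beta/2$ apart. So the Lagrange polynomial $\sum_{b=0}^{|A|-1}q_{l,b}z^b$ that equals $1$ at $e^{\ii\beta e_l}$ and $0$ at the other points has $\sum_b|q_{l,b}|\le(4n^3)^k$. Set $\beta_l=b_l\beta$ in \eqref{eq:top}, multiply by $\prod_lq_{l,b_l}$, and sum over $b_1,\ldots,b_m$. The result is $\mu_p(\mathbf d,\alpha)$ times a positive integer that does not depend on $p$. The error grows by a factor of at most $(4n^3)^{k^2}$.
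\end{proof}

\subsection{Finding a Moment That Differs}

This subsection makes no reference to the channel, and its implied constants are absolute. Assume that $J_0\le J\le n^{1/9}$ with $J_0$ sufficiently large. Write $\hat v(\omega)=\sum_jv(j)e^{-\ii\omega j}$, let $\Delta=p-p'$, and let $\|\phi\|_\pi$ be the distance from $\phi$ to $\pi\Z$. Call $\omega$ \emph{$\xi$-nonresonant} if
\[\|j\omega\|_\pi\ge j\xi\qquad\text{for all }1\le j\le2J.\]

\begin{lemma}\label{lem:frequency}
If $\|\Delta\|_\infty\ge\eps$, then there are $\xi\in[J^{-4},J^{-3}]$ and a $\xi$-nonresonant $\omega$ with
\[|\hat\Delta(\omega)|\ge\eps\exp(-600\,n\xi/\log J).\]
\end{lemma}
\begin{proof}
Let $\omega_0$ maximize $|\hat\Delta|$; by Fourier inversion, the maximum is at least $\eps$. There is a polynomial $Q$ of degree at most $n$ with $Q(e^{-\ii\phi})=\hat\Delta(\omega_0+\phi)/\hat\Delta(\omega_0)$. It satisfies $Q(1)=1$ and $|Q|\le1$ on the unit disc. Bernstein's inequality gives $|Q'|\le n$ there, so $|Q(r)|\ge1/2$ at $r=1-1/(2n)$.

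Let $H(\phi)=-\log|Q(e^{-\ii\phi})|\ge0$. Since $\log|Q|$ is subharmonic,
\[\frac1{2\pi}\int_{-\pi}^\pi\frac{1-r^2}{|1-re^{\ii\phi}|^2}\,H(\phi)\,d\phi\le\log2.\]
The kernel is at least $1/(4n\phi^2)$ for $\phi\in[1/n,\pi]$, so $\int_{1/n}^\pi H(\phi)\phi^{-2}\,d\phi\le18n$.

Consider the intervals $[4\xi,8\xi]$ for $\xi=2^{-b}J^{-3}$ and integers $0\le b\le\log_2J$. They lie in $[1/n,\pi]$, have disjoint interiors, and number at least $\log J$. Fix one that contributes at most $18n/\log J$ to the last integral. A frequency fails to be $\xi$-nonresonant only if it is within $\xi$ of a point $\pi a/j$ with $a\in\Z$ and $1\le j\le2J$. Distinct such points are at least $\pi/(4J^2)>6\xi$ apart, so at most one of them affects $\omega_0+[4\xi,8\xi]$. Hence $\omega_0+\phi$ is $\xi$-nonresonant for a set of $\phi\in[4\xi,8\xi]$ of measure at least $2\xi$. Some $\phi$ in this set has
\[H(\phi)\le\frac{(8\xi)^2}{2\xi}\cdot\frac{18n}{\log J}\le\frac{600\,n\xi}{\log J}.\qedhere\]
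\end{proof}

We will need to vanish at many phases, at a cost that does not depend on how many there are.

\begin{lemma}\label{lem:fejer}
Let $Z\subset\mathbb R/\pi\Z$ contain $0$ and have pairwise distances at least $\sigma$, and let $h\ge5/\sigma$ be an integer. There is $\Psi(\phi)=\sum_{|m|<h}b_me^{2\ii m\phi}$ with $\sum_m|b_m|\le2$ that equals $1$ at $0$ and vanishes on $Z\setminus\{0\}$.
\end{lemma}
\begin{proof}
The Fej\'er kernel $\Gamma(\phi)=|\frac1h\sum_{m=0}^{h-1}e^{2\ii m\phi}|^2$ has nonnegative coefficients summing to $1$, and $\Gamma(\phi)\le(\pi/(2h\|\phi\|_\pi))^2$. So the matrix $(\Gamma(z-z'))_{z,z'\in Z}$ has unit diagonal, and its off-diagonal column sums are at most $2\sum_{j\ge1}(\pi/(10j))^2<1/2$. Its inverse therefore has norm at most $2$ on $\ell_1$. Hence the required values are attained by some $\sum_{z\in Z}a_z\Gamma(\phi-z)$ with $\sum_z|a_z|\le2$.
\end{proof}

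The following lemma is the main step. It turns a discrepancy at the arbitrary frequency $\omega$ into a discrepancy at a frequency low enough to survive the channel.

\begin{lemma}\label{lem:isolate}
Let $\xi\in[J^{-4},J^{-3}]$, let $\omega$ be $\xi$-nonresonant, and suppose that $|\hat\Delta(\omega)|\ge e^{-M}$ with $M\ge\log n$. Then some moment of degree $O(1/\xi)$, width $O(M/\xi)$ and frequency $|\alpha|\le J^{-1/2}$ satisfies
\[|\mu_p(\mathbf d,\alpha)-\mu_{p'}(\mathbf d,\alpha)|\ge e^{-O(M/\xi)}.\]
\end{lemma}
\begin{proof}
Let $h=\lceil100/\xi\rceil$ and $K=4h$, so that $K$ is even and $400J^3\le K\le404J^4$.

\medskip\noindent\emph{Step 1: choosing a filter and a position.}
Define $(\mathcal Av)(x)=\frac1h\sum_{j=0}^{h-1}e^{\ii\omega j}v(x-j)$. This operator preserves $\hat v(\omega)$ and does not increase $\|v\|_\infty$. By telescoping,
\begin{equation}\label{eq:telescope}
\big|e^{-\ii\omega}(\mathcal Av)(x+1)-(\mathcal Av)(x)\big|\le\frac{|v(x+1)|+|v(x-h+1)|}h.
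\end{equation}
For $0\le r\le R=\lceil4M\rceil$, let
\[y_r=\mathcal A^rp,\qquad y'_r=\mathcal A^rp',\qquad D_r=y_r-y'_r,\qquad Y_r=\max\{|y_r|,|y'_r|\},\]
\[F_r=\max_{x,x'\in\Z}\ Y_r(x)^K\,|D_r(x')|\,e^{-|x-x'|}.\]
Both $Y_r$ and $|D_r|$ are at most $1$. The sequence $D_r$ has at most $n+Rh=O(Mn)$ nonzero entries, and $|\hat D_r(\omega)|\ge e^{-M}$. Since $M\ge\log n$ is large, $\|D_r\|_\infty\ge2e^{-3M}$. Using $Y_r\ge|D_r|/2$, we get
\[e^{-4MK}\le e^{-3M(K+1)}\le F_r\le1.\]
Consequently $F_{r-1}\le e^KF_r$ for some $r\in\{1,\ldots,R\}$. Fix this $r$, and write $y,y',D,Y,F$ for the objects with subscript $r$.

Let the maximum $F$ be attained at $(x,x')=(t,t+d)$. Then $|d|\le4MK$. Put $Y_*=Y(t)>0$. Exchanging $p$ and $p'$ if necessary, assume that $|y(t)|=Y_*$. After multiplying all the filtered sequences by one constant of modulus $1$, we may assume that $y(t)=Y_*$.

\medskip\noindent\emph{Step 2: the phases near $t$ are separated.}
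Since $D=\mathcal AD_{r-1}$, some $s$ within distance $h$ of $t+d$ has $|D_{r-1}(s)|\ge|D(t+d)|$. For $|x-t|\le2h$, it follows that
\[Y_{r-1}(x)^K|D(t+d)|e^{-|d|-3h}\le F_{r-1}\le e^KY_*^K|D(t+d)|e^{-|d|},\]
so $Y_{r-1}(x)\le e^{7/4}Y_*\le6Y_*$. By \eqref{eq:telescope}, for $v\in\{y,y'\}$ and $|j|,|j'|\le J$,
\begin{equation}\label{eq:slow}
\big|e^{-\ii\omega j}v(t+j)-e^{-\ii\omega j'}v(t+j')\big|\le12Y_*|j-j'|/h.
\end{equation}
In particular, $|y(t+j)|\ge\frac34Y_*$ for all $|j|\le J$.

Call $j\in[-J,J]$ \emph{large for $v$} if $|v(t+j)|\ge Y_*/2$. Two complex numbers of modulus at least $Y_*/2$ that make an angle $\phi\in[0,\pi]$ are at least $Y_*\phi/\pi$ apart. So if $j\ne j'$ are both large for $v$, then \eqref{eq:slow} and nonresonance give
\begin{equation}\label{eq:separated}
\|\arg v(t+j)-\arg v(t+j')\|_\pi\ge|j-j'|\,(\xi-12\pi/h)\ge\xi/2.
\end{equation}
Thus at most one $j$ that is large for $y'$ has $\|\arg y'(t+j)\|_\pi<\xi/4$. If there is such an index and it is nonzero, call it $j^*$; otherwise set $j^*=1$.

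\medskip\noindent\emph{Step 3: three statistics.}
Apply Lemma~\ref{lem:fejer} with $\sigma=\xi/4$ to two sets. The first is $\{\arg y(t+j):|j|\le J\}$. The second consists of $0$ and those phases $\arg y'(t+j)$, with $j$ large for $y'$, that are at distance at least $\xi/4$ from $\pi\Z$. Both are $\sigma$-separated by \eqref{eq:separated}. Write the product of the two resulting functions as $\Psi(\phi)=\sum_{|m|\le K/2}b_me^{2\ii m\phi}$, where $\sum_m|b_m|\le4$, and define
\[\Phi(z)=\sum_mb_m\,z^{K/2+m}\,\bar z^{K/2-m}=|z|^K\Psi(\arg z).\]
Then $\Phi(z)=z^K$ for real $z$, and for all complex $z,z'$,
\begin{equation}\label{eq:Phi}
|\Phi(z)|\le4|z|^K,\qquad|\Phi(z)-\Phi(z')|\le4K\max\{|z|,|z'|\}^{K-1}|z-z'|.
\end{equation}

Let $\ell(x)$ be one of the three sequences
\[\Re y(x),\qquad\Im y(x),\qquad e^{-|d|}y(x+d),\]
let $\ell'(x)$ be the same expression in $y'$, and put
\[f_\ell(x)=\Phi(y(x))\,\ell(x)-\Phi(y'(x))\,\ell'(x).\]
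The definition of $F$ gives, for every $x$,
\begin{equation}\label{eq:extremal}
Y(x)^K|\ell(x)-\ell'(x)|\le F,\qquad Y(x)^{K-1}|D(x)|\,|\ell'(x)|\le F.
\end{equation}
For the third choice of $\ell$, the second inequality uses $Y(x)^{K-1}Y(x+d)\le\max\{Y(x),Y(x+d)\}^K$. Combining \eqref{eq:Phi} and \eqref{eq:extremal},
\begin{equation}\label{eq:far}
|f_\ell(x)|\le4(K+1)F\qquad\text{for all }x\in\Z.
\end{equation}

Near $t$, we claim the much stronger bound
\begin{equation}\label{eq:near}
|f_\ell(t+j)|\le12\,(2/3)^KF\qquad\text{for }|j|\le J,\ j\notin\{0,j^*\}.
\end{equation}
Indeed, $\Phi(y(t+j))=0$ by construction. If $j$ is large for $y'$, then $\Phi(y'(t+j))=0$ as well. Otherwise, at $x=t+j$ we have $|y'|\le\frac23|y|$, and so $Y\le3|D|$. Then $|f_\ell|\le4(2/3)^KY^K|\ell'|\le12(2/3)^KF$ by \eqref{eq:extremal}.

\medskip\noindent\emph{Step 4: one statistic is large at $t$.}
We claim that one of the three choices of $\ell$ satisfies
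\begin{equation}\label{eq:center}
|f_\ell(t)|\ge\eta:=F/(100K).
\end{equation}
Both sides are homogeneous of degree $K+1$ in $(y,y')$, so within this step we may assume $Y_*=1$. Comparing the maximizing pair $(t,t+d)$ with $(t+d,t+d)$ shows that $Y(t+d)\le1$. In particular, $F\le2$ and $\eta<1/2$.

Suppose that \eqref{eq:center} fails for all three choices. Write $y'(t)=a+\ii b$, which has modulus at most $1$, and let $q=\Phi(y'(t))$, so $|q|\le4$. The first two choices give $|1-qa|<\eta$ and $|qb|<\eta$. Thus $|q|\ge1/2$ and $|b|\le2\eta$. By \eqref{eq:Phi}, $|q-a^K|\le8K\eta$, and so $|1-a^{K+1}|\le9K\eta$. Since $K+1$ is odd, $1-a\le2(1-a^{K+1})$ on $[-1,1]$. Hence $|1-a|\le18K\eta$ and
\[|q-1|\le|q|\,|1-a|+|qa-1|\le73K\eta.\]
For the third choice of $\ell$ we have $|\ell'(t)|\le1$, and therefore
\[F=|\ell(t)-\ell'(t)|\le|f_\ell(t)|+|q-1|\,|\ell'(t)|\le74K\eta<F,\]
a contradiction. Fix $f=f_\ell$ satisfying \eqref{eq:center}.

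\medskip\noindent\emph{Step 5: passing to a low frequency.}
Let $\theta=J^{-1/2}$ and define
\[\kappa(j)=\Big(\frac{\sin(\theta j/60)}{\theta j/60}\Big)^{30}\cdot\frac{e^{\ii j/J}-e^{\ii j^*/J}}{1-e^{\ii j^*/J}},\]
so that $\kappa(0)=1$ and $\kappa(j^*)=0$. The first factor is the characteristic function of a sum of $30$ independent uniform variables on $[-\theta/60,\theta/60]$. The denominator of the second factor has magnitude at least $1/(2J)$. Hence $\kappa(j)=\int e^{\ii\alpha j}\,d\nu(\alpha)$ for a complex measure $\nu$ on $[-\theta,\theta]$ of total variation at most $4J$. Moreover,
\[\sum_{|j|>J}|\kappa(j)|\le4J\sum_{|j|>J}\big(60\sqrt J/|j|\big)^{30}=O(J^{-13}).\]
By \eqref{eq:far}, \eqref{eq:near} and \eqref{eq:center},
\[\Big|\sum_j\kappa(j)f(t+j)\Big|\ge\frac F{100K}-96J^2(2/3)^KF-O(KJ^{-13})F\ge\frac F{200K},\]
where the last step uses $400J^3\le K\le404J^4$ and $J\ge J_0$. So some $\alpha\in[-\theta,\theta]$ has
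\[\Big|\sum_xe^{\ii\alpha x}f(x)\Big|\ge\frac F{800JK}.\]

Finally, each of $y(x)$, $\overline{y(x)}$ and $\ell(x)$ is a linear combination of entries $p_{x+j}$, with coefficients that do not depend on $x$ and have total magnitude at most $1$. The same coefficients apply to $p'$. Expanding $\Phi$, the last sum becomes a combination of differences $\mu_p(\mathbf d,\alpha)-\mu_{p'}(\mathbf d,\alpha)$ with coefficients of total magnitude at most $4$. These moments have degree $K+1$ and width at most $Rh+|d|=O(MK)$. One of the differences therefore has magnitude at least $e^{-4MK}/(3200JK)=e^{-O(M/\xi)}$.
\end{proof}

\subsection{Completing the Proofs}

\begin{proof}[Proof of Theorem~\ref{thm:upper-detail}]
Suppose that $\|p-p'\|_\infty\ge\eps$. Take $\xi$ and $\omega$ from Lemma~\ref{lem:frequency}, and apply Lemma~\ref{lem:isolate} with $M=\log(n/\eps)+600n\xi/\log J$. The resulting moment has degree $O(J^4)$, which is at most $n$ when $J_0$ is large. Comparing with Lemma~\ref{lem:moments} gives
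\[e^{-O(M/\xi)}\le\exp\big(O_\del(J^8\log n+M/\xi+n/J)\big)\,\tau^{c_\del}.\]
The theorem follows because $M/\xi\le J^4\log(n/\eps)+600n/\log J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:full}]
Write $\tau=\tau(n,\del,\eps)$, $E=\log(1/\eps)\ge\log2$ and $\Lambda=\log(2+n/E)$, so that $L=E+\min\{\del n,n/\Lambda\}$.

We first show that $\tau\le e^{-cL}$. Changing a single coordinate by $\eps$ gives $\log(1/\tau)\ge E$. Let $N=\lfloor c_1\min\{\del n,n/\Lambda\}\rfloor$ for a small absolute constant $c_1$. If $N\ge1$, use Definition~\ref{def:construction} with $a=W\log(2/E)$ and $m=\lceil W\Lambda\rceil$. Then $g(0)=\eps$ and $m\ge W\log(2N/E)=a+W\log N$, and the total length is $O(c_1n)\le n$. Thus $\tau\le42e^{-N/6}$, which also holds when $N=0$. Since $\log(1/\tau)\ge\log2$, this gives $N+1=O(\log(1/\tau))$, and hence $L=O(\log(1/\tau))$.

We next show that $\tau\ge e^{-CL}$; constants may now depend on $\del_0$. The event that a trace has length $n$ and has $j$th bit $1$ has probability $(1-\del)^np_j$. So $\tau\ge\eps(1-\del)^n$, that is,
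\begin{equation}\label{eq:trivial}
\log(1/\tau)=O(E+\del n).
\end{equation}
It remains to prove that $\log(1/\tau)=O(E+n/\Lambda)$. Let $V=n/\log(n/\eps)\le n$ and $J=\lfloor V^{1/9}\rfloor$. We have $\Lambda=O(\log(2+V))$: if $E\ge\log n$ then $n/E\le2V$, and otherwise $V\ge n/(2\log n)$. If $J<J_0$, then $\Lambda=O(1)$ and \eqref{eq:trivial} suffices. If $J\ge J_0$, note that $\tau\ge\tau(n,\del_0,\eps)$, because extra deletions can be applied to a trace. Since $J^8\log(n/\eps)\le n/J$, Theorem~\ref{thm:upper-detail} at deletion probability $\del_0$ gives
\[\log(1/\tau)=O(n/\log J)=O(n/\Lambda).\]

Finally, an estimator with error less than $\eps/2$ distinguishes any two strings at distance at least $\eps$. If it uses $T$ traces, then $T\tau\ge1/3$. Conversely, $L(n,\del,\eps/2)=O(L)$, so Algorithm 1 can be run with $\tau_0=e^{-O(L)}$, and it then uses at most $n^2e^{O(L)}$ traces.
\end{proof}

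\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Apply Theorem~\ref{thm:full} with $\eps=\exp(-n^{1-\gamma})/n$, for which $L=O(n/\log n)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BCFSS} F.~Ban, X.~Chen, A.~Freilich, R.~A. Servedio, and S.~Sinha. Beyond trace reconstruction: Population recovery from the deletion channel. In \emph{FOCS}, 2019. arXiv:1904.05532.
\bibitem{BKKM} T.~Batu, S.~Kannan, S.~Khanna, and A.~McGregor. Reconstructing strings from random traces. In \emph{SODA}, 2004.
\bibitem{BE} P.~Borwein and T.~Erd\'elyi. Littlewood-type problems on subarcs of the unit circle. \emph{Indiana Univ. Math. J.}, 46, 1997.
\bibitem{BVW} A.~Burudgunte, P.~Valiant, and H.~Wang. Quasipolynomial trace reconstruction. arXiv:2607.04073, 2026.
\bibitem{Chase} Z.~Chase. Separating words and trace reconstruction. In \emph{STOC}, 2021.
\bibitem{CDLSS} X.~Chen, A.~De, C.~H. Lee, R.~A. Servedio, and S.~Sinha. Polynomial-time trace reconstruction in the smoothed complexity model. In \emph{SODA}, 2021. arXiv:2008.12386.
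\bibitem{DOS} A.~De, R.~O'Donnell, and R.~A. Servedio. Optimal mean-based algorithms for trace reconstruction. In \emph{STOC}, 2017. arXiv:1612.03148.
\bibitem{DL} L.~Devroye and G.~Lugosi. \emph{Combinatorial Methods in Density Estimation}. Springer, 2001.
\bibitem{Ingham} A.~E. Ingham. Some trigonometrical inequalities with applications to the theory of series. \emph{Math. Z.}, 41, 1936.
\bibitem{Narayanan} S.~Narayanan. Improved algorithms for population recovery from the deletion channel. In \emph{SODA}, 2021. arXiv:2004.06828.
\bibitem{NP} F.~Nazarov and Y.~Peres. Trace reconstruction with $\exp(O(n^{1/3}))$ samples. In \emph{STOC}, 2017. arXiv:1612.03599.
\bibitem{OAIupper} OpenAI. A latest-anchor induction with spectrally compact masks for worst-case trace reconstruction. Preprint, \texttt{github.com/openai/math}, October 2026.
\bibitem{OAIlower} OpenAI. Quantitative lower bounds for trace reconstruction. Preprint, \texttt{github.com/openai/math}, September 2026.
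\bibitem{RVV} J.~Rivkin, G.~Valiant, and P.~Valiant. A generalized trace reconstruction problem: Recovering a string of probabilities. In \emph{STOC}, 2025. arXiv:2412.00674.
\bibitem{Yatracos} Y.~G. Yatracos. Rates of convergence of minimum distance estimators and Kolmogorov's entropy. \emph{Ann. Statist.}, 13, 1985.
\end{thebibliography}
\end{document}
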